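\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\maxdicut}{\ensuremath{\mathsf{MaxDiCut}}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\Out}{\mathsf{Out}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\clamp}{clamp}
\DeclareMathOperator{\out}{out}

\newcounter{alg}
\newenvironment{alg}[1]
 {\refstepcounter{alg}\begin{tcolorbox}[colback=white,colframe=black,arc=0pt,boxrule=0.6pt]
  \textbf{Algorithm \thealg: #1}\par\smallskip}
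 {\end{tcolorbox}}

\title{A Short Proof of the Streaming Half-Approximation\\ for Maximum Dicut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of estimating the maximum directed cut of an $n$-vertex graph from one pass over an adversarially ordered stream of its edges. By a theorem of Kapralov and Krachun (STOC'19), no ratio above $1/2$ is possible in $o(n)$ space.

Azarmehr, Behnezhad, Ferrante, and Saneian (STOC'26) reached the ratio $1/2-\eps$ in $n^{1-\Omega_\eps(1)}$ space, through a long analysis of the correlations between high- and low-degree vertices. A simpler proof, later found by the first three of these authors, goes through a degree reduction and uses a local linear programming algorithm as a black box.

We give a short, self-contained proof of the same theorem. It needs no degree threshold, no transformation of the input graph, and no linear program. The cut is the fixed point of a one-line contraction, and vertices of all degrees are handled by the single inequality $\pi(1-\pi)^s\le 1/s$. As a by-product, the saving in the exponent of the space bound is singly, instead of doubly, exponentially small in $\mathrm{poly}(1/\eps)$.
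\end{abstract}

\section{Introduction}

In the \emph{maximum directed cut} (\maxdicut) problem, one is given a directed graph and looks for a vertex set with as many outgoing edges as possible. A \emph{streaming} algorithm sees each edge once, in an order chosen by an adversary, and must then estimate this maximum from what it has kept in memory. The problem has been the main test case for streaming approximation of constraint satisfaction problems (CSPs).

A random sample of $O(n/\eps^2)$ edges determines the answer up to a factor $1-\eps$, so the interesting regime is sublinear space. There, Kapralov and Krachun~\cite{KK19} rule out every ratio above $1/2$. Azarmehr, Behnezhad, Ferrante, and Saneian~\cite{ABFS26} proved that every ratio below $1/2$ is achievable in $n^{1-\Omega(1)}$ space. Azarmehr, Behnezhad, and Ferrante~\cite{ABF26} then extended this to all CSPs by a different argument, which is the simplest earlier proof that we know of. Both proofs import their approximation guarantee from other work, and both devote their main effort to reconciling vertices of high and low degree. This raises a question:
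\begin{quote}
\emph{Is there a direct proof that treats all vertices alike?}
\end{quote}
We give such a proof.

\begin{tcolorbox}[colback=black!10,colframe=black!10,arc=0pt]
\begin{theorem}[first proved in \cite{ABFS26}]\label{thm:main}
Fix $\eps>0$. The \maxdicut{} value of an arbitrary $n$-vertex directed graph can be $(\frac12-\eps)$-approximated, with high probability, in one pass and $n^{1-\Omega_\eps(1)}$ space.
\end{theorem}
\end{tcolorbox}

The proof occupies Sections~\ref{sec:prelim}--\ref{sec:final} and relies only on elementary probability. It gives a space bound of $O_\eps(n^{1-c})$ words with $1/c=\exp(O(\eps^{-1}\log^2(1/\eps)))$. For comparison, $1/c$ is doubly exponential in $\mathrm{poly}(1/\eps)$ in~\cite{ABFS26}, and the bound stated in~\cite{ABF26} is triply exponential. We do not reprove the result of~\cite{ABF26} for other CSPs.

\subsection{Further Related Work}

In logarithmic space, Guruswami, Velingker, and Velusamy~\cite{GVV17} obtained the ratio $2/5-\eps$. Chou, Golovnev, and Velusamy~\cite{CGV20} raised it to $4/9-\eps$, which is optimal in $o(\sqrt n)$ space. Saxena, Singer, Sudan, and Velusamy reached $0.485$ in $\widetilde O(\sqrt n)$ space~\cite{SSSV23}, and $1/2-\eps$ in $n^{1-\Omega(1)}$ space for graphs of bounded degree~\cite{SSSV25}. Concurrently with~\cite{ABFS26}, Velusamy~\cite{Vel25} proved a two-pass version of Theorem~\ref{thm:main}. Linear-space lower bounds that match~\cite{ABF26} for every CSP appear in~\cite{FMW26,STV26}.

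\section{Technical Overview}

\subsection{Background}

The earlier proofs follow a plan from~\cite{SSSV25}. A local algorithm assigns each vertex a fractional position in the cut. The streaming algorithm samples vertices at rate $n^{-c}$, runs the local algorithm wherever a whole neighborhood happens to be sampled, and divides by the probability of that event, as in the Horvitz--Thompson estimator~\cite{HT52}. Large degrees cause two problems: a neighborhood may be too large to be sampled, and one vertex may lie in so many neighborhoods that the estimate does not concentrate.

In~\cite{ABFS26}, the local algorithm is a version of double greedy that runs on a randomly colored graph~\cite{BFNS15,CLS17,SSSV25}. A low-degree vertex recurses on a constant number of random neighbors. A high-degree vertex takes a Horvitz--Thompson average over a sample of its edges. These rescaled averages are fed back into a nonlinear recursion, so the proof must follow their conditional means and variances through every level.

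The \emph{two-tier sampling} of~\cite{ABF26} separates the local algorithm from its simulation. It subsamples the input to linear size, applies a variant of Trevisan's degree reduction~\cite{Tre01}, and invokes Yoshida's local algorithm for the basic LP~\cite{Yos11}. Pieces of the reduced instance are built by vertex sampling below a degree threshold and by edge sampling above it.

\subsection{Our Techniques}

Our proof has two independent halves. The first estimates \maxdicut{} from a random edge and a constant number of requests of the form ``give me a random edge at $v$''. The second answers such requests from a one-pass sketch.

\paragraph{The cut.} Subtract from the cut value a quadratic penalty that pulls every position toward $1/2$, and take a maximizer. Comparing it with the optimal cut, written with positions $1/4$ and $3/4$, shows that it is nearly a half-approximation. Optimality in one coordinate expresses each position through an average over the incident edges, damped by a factor less than one. A random recursion tree of constant size therefore estimates the position, whatever the degrees are.

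\paragraph{The simulation.} We run this estimator about $n^{1/5}$ times. Each request has its own \emph{pool} of $s$ uniformly random edges. A request at $v$ is served from its pool if the pool has an edge at $v$. Otherwise it goes to a \emph{table} of random incident edges, which all runs share and of which we store only about an $n^{-c}$ fraction. If $\pi$ is the fraction of edges that touch $v$, then a given request is made at $v$ with probability at most $\pi$, and its pool misses $v$ with probability $(1-\pi)^s$. Hence a run uses a given table entry with probability at most
\[
\pi(1-\pi)^s\le 1/s .
\]
So with high probability no entry is used twice, and the runs behave independently. Rescaling is done once per run, outside the recursion, and no correlations are left to analyze.

\paragraph{Origins of the ingredients.} Recursing on a few random neighbors comes from~\cite{SSSV25,ABFS26}. Combining a vertex sample with an edge sample, and rescaling, comes from~\cite{ABFS26,ABF26}. The values $1/4$ and $3/4$ are those of Trevisan's LP rounding~\cite{Tre98}, and optimizing a modified objective is the idea behind non-oblivious local search~\cite{Ali97}. Evaluating a contraction on a sampled tree is the sparse sampling method of Kearns, Mansour, and Ng~\cite{KMN02}. Tables of random incident edges are standard for simulating random walks (see~\cite{Jin19}), and stationarity is used to bound the demand at a vertex in~\cite{LMOS20}. To our knowledge, the new points are the penalized fixed point as a local algorithm for \maxdicut{}, and the pool-then-table rule with its collision bound.

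\section{Preliminaries}\label{sec:prelim}

\paragraph{The problem.} The input is a directed graph on $[n]$ with a set $E$ of $m$ edges. Parallel edges are allowed and count as distinct. Loops are never cut, so we discard them on arrival, and we assume $m\ge1$. Let $\opt$ be the largest number of edges going from a set $S$ to its complement. An \emph{$\alpha$-approximation} is a number in $[\alpha\cdot\opt,\opt]$.

\paragraph{Streaming setting.} The algorithm knows $n$ but not $m$. As usual $m\le\mathrm{poly}(n)$, and a word has $O(\log n)$ bits. A \emph{reservoir}~\cite{Vit85} holds a counter and one edge, which it replaces by the $t$-th edge offered to it with probability $1/t$. It uses $O(1)$ words and ends with a uniformly random edge among those offered.

\paragraph{Notation.} Let $V$ be the set of non-isolated vertices. For $v\in V$, let $E(v)$ be the set of edges entering or leaving $v$, and put
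\[
d(v)=|E(v)|,\qquad \pi(v)=d(v)/m\le 1 .
\]
For $e\in E(v)$, let $\out_v(e)$ be $1$ if $e$ leaves $v$ and $0$ otherwise, and let $e-v$ denote the other endpoint of $e$. The function $\clamp(z)=\min(1,\max(0,z))$ is $1$-Lipschitz. For $x:V\to[0,1]$, define
\[
\val(x)=\frac1m\sum_{(u,v)\in E}x(u)\,(1-x(v)).
\]
Placing each $v$ in $S$ independently with probability $x(v)$ cuts $m\cdot\val(x)$ edges in expectation. This and the choice $x\equiv\frac12$ give
\begin{equation}\label{eq:basic}
m\cdot\val(x)\le\opt\quad\text{for all }x,\qquad\text{and}\qquad m\le4\,\opt .
\end{equation}

\section{Basic Setup}

\subsection{Constants}

We may assume $\eps<1/2$. The following constants depend only on $\eps$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}
\hline
\textbf{Constant}&\textbf{Value}&\textbf{Role}\\\hline
$\delta$&$1/\lceil44/\eps\rceil$&additive accuracy\\
$k$&$\delta^{-4}$&branching of the recursion\\
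$T$&$\lceil\log_{1+\delta}(1/\delta)\rceil$&depth of the recursion\\
$K$&$1+2(k+k^2+\dots+k^T)$&number of edges drawn in one run\\
$c$&$1/(10K)$&saving in the space exponent\\\hline
\end{tabular}
\end{center}
Note that $\log(1/c)=O(T\log k)=O(\eps^{-1}\log^2(1/\eps))$.

\subsection{Explorations}

The two halves of the proof meet in the following definition.

\begin{definition}\label{def:exploration}
An \emph{exploration} of size $K$ is given by fixed indices $\rho(j)\in\{0,\dots,j-1\}$ for $2\le j\le K$, and a function $F$ with values in $[0,1]$. It first draws a uniformly random edge $e_1=(w_0,w_1)$. Then, for $j=2,\dots,K$, it draws $e_j$ uniformly from $E(w_{\rho(j)})$ with fresh randomness, and sets $w_j=e_j-w_{\rho(j)}$. Its output is $Z=F(e_1,\dots,e_K)$.
\end{definition}

\begin{claim}\label{clm:stationary}
In every exploration, $\Pr[w_j=v]\le\pi(v)$ for all $j$ and all $v\in V$.
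\end{claim}
\begin{proof}
For $j\in\{0,1\}$, the event $w_j=v$ implies $e_1\in E(v)$, which has probability $\pi(v)$. For $j\ge2$, induction gives
\[
\Pr[w_j=v]=\sum_{e\in E(v)}\frac{\Pr[w_{\rho(j)}=e-v]}{d(e-v)}\le\sum_{e\in E(v)}\frac1m=\pi(v).\qedhere
\]
\end{proof}

\section{An Offline Estimator for the Max Dicut Value}

We first define a good fractional cut, and then estimate its value by an exploration. Let $\pos:V\to[0,1]$ be a maximizer, over $[0,1]^V$, of the continuous function
\[
\Phi(x)=\val(x)-\frac{1+\delta}{2}\sum_{v\in V}\pi(v)\Big(x(v)-\frac12\Big)^2 .
\]

\begin{lemma}\label{lem:pos}
We have $\val(\pos)\ge\frac{\opt}{2m}-\frac{\delta}{16}$. Moreover, every $v\in V$ satisfies
\begin{equation}\label{eq:fixed}
\pos(v)=\clamp\Big(\frac12+\frac{g(v)}{1+\delta}\Big),\qquad\text{where}\quad
g(v)=\frac1{d(v)}\sum_{e\in E(v)}\big(\out_v(e)-\pos(e-v)\big).
\end{equation}
\end{lemma}
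\begin{proof}
Let $x$ be $3/4$ on an optimal set $S$ and $1/4$ elsewhere. The product $x(u)(1-x(v))$ is $9/16$ for the $\opt$ edges leaving $S$, and at least $1/16$ for every other edge. Since $\sum_v\pi(v)=2$,
\[
\val(\pos)\ge\Phi(\pos)\ge\Phi(x)\ge\frac1{16}+\frac{\opt}{2m}-\frac{1+\delta}{16}=\frac{\opt}{2m}-\frac\delta{16}.
\]
Next, replace $\pos(v)$ by a variable $z$ and keep the other positions fixed. An edge $(v,u)$ contributes $z(1-\pos(u))$ to $m\cdot\val$, and an edge $(u,v)$ contributes $\pos(u)-z\pos(u)$. Up to an additive constant, $\Phi$ therefore equals
\[
\pi(v)\Big(g(v)\,z-\frac{1+\delta}2\Big(z-\frac12\Big)^2\Big).
\]
This concave parabola has a unique maximizer on $[0,1]$, namely the value in~\eqref{eq:fixed}.
\end{proof}

The estimator unrolls~\eqref{eq:fixed} for $T$ levels and replaces each average by a sample average.

\begin{alg}{Offline estimator}\label{alg:offline}
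$\Est(v,0)$ returns $\frac12$. For $t\ge1$, $\Est(v,t)$ draws independent uniform edges $f_1,\dots,f_k\in E(v)$ and returns
\[
\clamp\Big(\frac12+\frac1{1+\delta}\cdot\frac1k\sum_{i=1}^k\big(\out_v(f_i)-\Est(f_i-v,\,t-1)\big)\Big).
\]
Every call uses fresh randomness.

\smallskip
\textbf{Output:} draw a uniform edge $(u,v)\in E$ and return $Z=\Est(u,T)\cdot(1-\Est(v,T))$.
\end{alg}

\begin{lemma}\label{lem:offline}
Algorithm~\ref{alg:offline} is an exploration of size $K$, and $|\Ex[Z]-\val(\pos)|\le4\delta$.
\end{lemma}
\begin{proof}
Whichever edges are drawn, the calls form two complete $k$-ary trees of depth $T$. Number the roots $0$ and $1$, number the other calls $2,\dots,K$ with parents before children, and let $\rho(j)$ be the parent of call $j$. This puts the algorithm in the form of Definition~\ref{def:exploration}.

Let $\eta_t=\max_{v\in V}\Ex|\Est(v,t)-\pos(v)|$. For $t\ge1$, by~\eqref{eq:fixed} and the Lipschitz property of $\clamp$,
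\begin{align*}
(1+\delta)\,|\Est(v,t)-\pos(v)|\le{}&\Big|\frac1k\sum_{i=1}^k\big(\out_v(f_i)-\pos(f_i-v)\big)-g(v)\Big|\\
&+\frac1k\sum_{i=1}^k\big|\Est(f_i-v,t-1)-\pos(f_i-v)\big| .
\end{align*}
The first term is the distance between an average of $k$ independent $[-1,1]$-valued variables and its mean. Its second moment is at most $1/k$, so its expectation is at most $k^{-1/2}=\delta^2$. The second term has expectation at most $\eta_{t-1}$ for every fixed choice of $f_1,\dots,f_k$. Hence $(1+\delta)\eta_t\le\delta^2+\eta_{t-1}$, that is,
\[
\eta_t-\delta\le\frac{\eta_{t-1}-\delta}{1+\delta}.
\]
Since $\eta_0\le1$, we get $\eta_T\le\delta+(1+\delta)^{-T}\le2\delta$. Finally, $|a(1-b)-a'(1-b')|\le|a-a'|+|b-b'|$ for numbers in $[0,1]$. Applying this to each edge $(u,v)$ and averaging gives $|\Ex[Z]-\val(\pos)|\le2\eta_T\le4\delta$.
\end{proof}

\section{Streaming Adaptation of the Estimator}

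Fix any exploration $(\rho,F)$ of size $K$, with output $Z$. We show how to estimate $\Ex[Z]$ in one pass. Set
\[
N=\lceil n^{1/5}\rceil,\qquad s=N^3,\qquad p=1/\lfloor n^{c}\rfloor ,
\]
so that $n^{-c}\le p\le2n^{-c}$ and $p^{-K}\le n^{1/10}$. A \emph{cell} is a pair $(j,v)$ with $2\le j\le K$ and $v\in[n]$.

\begin{alg}{Streaming simulation of an exploration}\label{alg:stream}
\textbf{Pre-processing.} \emph{Keep} each cell independently with probability $p$. Abort as soon as more than $2Kpn$ cells are kept.

\smallskip
\textbf{Stream processing.} Use independent reservoirs to sample:
\begin{itemize}[nosep]
\item for each $i\in[N]$, a uniform edge $r_i\in E$;
\item for each $i\in[N]$ and $2\le j\le K$, a \emph{pool} $B_{i,j}$, which is a list of $s$ uniform edges of $E$;
\item for each kept cell $(j,v)$, a uniform edge $R(j,v)\in E(v)$ (none if $v$ is isolated).
\end{itemize}

\smallskip
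\textbf{Post-processing.} For each $i\in[N]$, run the exploration from $e_1=r_i$. In step $j$, with $v=w_{\rho(j)}$, obtain $e_j$ as follows.
\begin{enumerate}[nosep]
\item If $B_{i,j}$ contains an edge of $E(v)$, let $e_j$ be the first such edge.
\item Otherwise the run \emph{consults} the cell $(j,v)$. If this cell is kept, let $e_j=R(j,v)$. If not, end the run and set $X_i=0$.
\end{enumerate}
If run $i$ finishes after consulting $\ell$ cells, set $X_i=p^{-\ell}F(e_1,\dots,e_K)$.

\smallskip
\textbf{Output:} $\overline X=\frac1N\sum_{i=1}^N X_i$.
\end{alg}

The algorithm maintains at most $N+KNs+2Kpn=O(Kn^{4/5}+Kn^{1-c})$ reservoirs, which take $O(Kn^{1-c})$ words in the worst case. The next section proves that it is accurate.

\section{Dealing with the Shared Table}

We disregard the abort rule until Lemma~\ref{lem:stream}. For the analysis, draw $R(j,v)$ for every cell with $v\in V$, kept or not, independently of which cells are kept. The \emph{table} records, for each of these cells, its edge and whether it is kept. With the whole table, every run can be continued to its end. Let $Z_i$ be the value of $F$ on the continued run $i$, and let $C_i$ be the set of cells that this run consults. Then $|C_i|\le K$, and
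\begin{equation}\label{eq:Xi}
X_i=Z_i\cdot p^{-|C_i|}\cdot\mathbf 1[\text{all cells of $C_i$ are kept}].
\end{equation}
We first look at one run in isolation.

\begin{lemma}\label{lem:one-run}
For every run $i$:
\begin{enumerate}[nosep,label=(\alph*)]
\item $\Ex[X_i]=\Ex[Z]$ and $\Ex[X_i^2]\le n^{1/10}$;
\item each cell belongs to $C_i$ with probability at most $1/s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on the steps of the continued run before step $j$. They determine $v=w_{\rho(j)}$, and they are independent of $B_{i,j}$ and of the edges $R(j,\cdot)$. Given that $B_{i,j}$ meets $E(v)$, its first edge in $E(v)$ is uniform in $E(v)$. Given that it does not, $R(j,v)$ is uniform in $E(v)$. The continued run therefore has exactly the distribution of the exploration, and $\Ex[Z_i]=\Ex[Z]$.

The pair $(Z_i,C_i)$ is independent of which cells are kept. So~\eqref{eq:Xi} gives $\Ex[X_i\mid Z_i,C_i]=Z_i$ and $\Ex[X_i^2\mid Z_i,C_i]=Z_i^2\,p^{-|C_i|}\le p^{-K}\le n^{1/10}$. This proves (a).

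The run consults $(j,v)$ exactly when $w_{\rho(j)}=v$ and $B_{i,j}$ misses $E(v)$. These two events are independent, so Claim~\ref{clm:stationary} gives
\[
\Pr[(j,v)\in C_i]\le\pi(v)\,(1-\pi(v))^s\le\pi(v)\,e^{-s\pi(v)}\le\frac1s .\qedhere
\]
\end{proof}

The runs interact only through the table, and part (b) makes this interaction rare.

\begin{lemma}\label{lem:coupling}
The vector $(X_1,\dots,X_N)$ can be coupled with a vector of $N$ independent copies of $X_1$ so that the two are equal with probability at least $1-K/N$.
\end{lemma}
\begin{proof}
Consider a second experiment in which every run has its own independent table. There the pairs $(X_i,C_i)$ are independent, and each is distributed as $(X_1,C_1)$ is in the real experiment.

In both experiments, carry out the continued runs one after another, and reveal a table entry only when it is consulted. A single run never consults a cell twice, because its steps have different indices $j$. When a run consults a cell that no earlier run has consulted, it sees a fresh entry with the same distribution in both experiments. Using the same random choices in both, we can thus make them identical unless, in the second experiment, $C_i\cap C_{i'}\ne\emptyset$ for some $i<i'$.

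In the second experiment, condition on $C_i$. By Lemma~\ref{lem:one-run}(b), each of its at most $K$ cells lies in $C_{i'}$ with probability at most $1/s$. A union bound over all pairs $i<i'$ bounds the probability of an intersection by $N^2K/s=K/N$.
\end{proof}

\begin{lemma}\label{lem:stream}
With probability at least $1-(\delta^{-2}+K+1)\,n^{-1/10}$, Algorithm~\ref{alg:stream} does not abort and $|\overline X-\Ex[Z]|\le\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:one-run}(a), the average of $N$ independent copies of $X_1$ has mean $\Ex[Z]$ and variance at most $n^{1/10}/N\le n^{-1/10}$. By Chebyshev's inequality, it is farther than $\delta$ from $\Ex[Z]$ with probability at most $\delta^{-2}n^{-1/10}$. By Lemma~\ref{lem:coupling}, passing from this average to $\overline X$ adds at most $K/N\le Kn^{-1/10}$ to the failure probability. Lastly, the number of kept cells has mean and variance at most $Kpn$. So Chebyshev's inequality bounds the probability of aborting by $1/(Kpn)\le n^{-1/10}$.
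\end{proof}

\section{Final Proof of Correctness}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Algorithm~\ref{alg:stream} to the exploration of Algorithm~\ref{alg:offline}, count the edges during the same pass, and return
\[
\Out=m\,(\overline X-5\delta).
\]
The reservoirs take $O_\eps(n^{1-c})$ words. Carrying out the runs one at a time and summing the $X_i$ takes $O_\eps(1)$ more.

By Lemmas~\ref{lem:offline} and~\ref{lem:stream}, we have $|\overline X-\val(\pos)|\le5\delta$ with probability $1-O_\eps(n^{-1/10})$. In that event, \eqref{eq:basic} and Lemma~\ref{lem:pos} give
\[
\opt\ \ge\ m\val(\pos)\ \ge\ \Out\ \ge\ m\val(\pos)-10\delta m\ \ge\ \frac{\opt}2-11\delta m\ \ge\ \Big(\frac12-44\delta\Big)\opt .
\]
Since $44\delta\le\eps$, this is a $(\frac12-\eps)$-approximation.

The failure probability can be lowered to any inverse polynomial by returning the median of $O(\log n)$ independent copies run in parallel, where an aborted copy reports $0$. (For $n$ below a constant depending on $\eps$, store all edge multiplicities and answer exactly.) Even then, the space is $O_\eps(n^{1-c}\log^2n)=n^{1-\Omega_\eps(1)}$ bits.
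\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ali97} P.~Alimonti. Non-oblivious local search for MAX 2-CCSP with application to MAX DICUT. In \emph{WG}, 1997.

\bibitem{ABF26} A.~Azarmehr, S.~Behnezhad, and S.~Ferrante. Single-pass streaming CSPs via two-tier sampling. arXiv:2604.01575, 2026.

\bibitem{ABFS26} A.~Azarmehr, S.~Behnezhad, S.~Ferrante, and M.~Saneian. Half-approximating maximum dicut in the streaming setting. In \emph{STOC}, 2026. arXiv:2512.22729.

\bibitem{BFNS15} N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. \emph{SIAM J. Comput.}, 44(5), 2015.

\bibitem{CLS17} K.~Censor-Hillel, R.~Levy, and H.~Shachnai. Fast distributed approximation for Max-Cut. In \emph{ALGOSENSORS}, 2017. arXiv:1707.08496.

\bibitem{CGV20} C.-N.~Chou, A.~Golovnev, and S.~Velusamy. Optimal streaming approximations for all Boolean Max-2CSPs and Max-$k$SAT. In \emph{FOCS}, 2020.

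\bibitem{FMW26} Y.~Fei, D.~Minzer, and S.~Wang. Near-optimal space lower bounds for streaming CSPs. arXiv:2604.01400, 2026.

\bibitem{GVV17} V.~Guruswami, A.~Velingker, and S.~Velusamy. Streaming complexity of approximating Max 2CSP and Max Acyclic Subgraph. In \emph{APPROX}, 2017.

\bibitem{HT52} D.~G.~Horvitz and D.~J.~Thompson. A generalization of sampling without replacement from a finite universe. \emph{J. Amer. Statist. Assoc.}, 47, 1952.

\bibitem{Jin19} C.~Jin. Simulating random walks on graphs in the streaming model. In \emph{ITCS}, 2019. arXiv:1811.08205.

\bibitem{KK19} M.~Kapralov and D.~Krachun. An optimal space lower bound for approximating MAX-CUT. In \emph{STOC}, 2019.

\bibitem{KMN02} M.~Kearns, Y.~Mansour, and A.~Y.~Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. \emph{Machine Learning}, 49, 2002.

\bibitem{LMOS20} J.~{\L}\k{a}cki, S.~Mitrovi\'c, K.~Onak, and P.~Sankowski. Walking randomly, massively, and efficiently. In \emph{STOC}, 2020. arXiv:1907.05391.

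\bibitem{SSSV23} R.~R.~Saxena, N.~G.~Singer, M.~Sudan, and S.~Velusamy. Improved streaming algorithms for maximum directed cut via smoothed snapshots. In \emph{FOCS}, 2023.

\bibitem{SSSV25} R.~R.~Saxena, N.~G.~Singer, M.~Sudan, and S.~Velusamy. Streaming algorithms via local algorithms for maximum directed cut. In \emph{SODA}, 2025. arXiv:2411.18829.

\bibitem{STV26} N.~G.~Singer, M.~Tulsiani, and S.~Velusamy. Optimal single-pass streaming lower bounds for approximating CSPs. arXiv:2604.08731, 2026.

\bibitem{Tre98} L.~Trevisan. Parallel approximation algorithms by positive linear programming. \emph{Algorithmica}, 21(1), 1998.

\bibitem{Tre01} L.~Trevisan. Non-approximability results for optimization problems on bounded degree instances. In \emph{STOC}, 2001.

\bibitem{Vel25} S.~Velusamy. Near-optimal streaming approximation for Max-DICUT in sublinear space using two passes. arXiv:2512.19521, 2025.

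\bibitem{Vit85} J.~S.~Vitter. Random sampling with a reservoir. \emph{ACM Trans. Math. Software}, 11(1), 1985.

\bibitem{Yos11} Y.~Yoshida. Optimal constant-time approximation algorithms and (unconditional) inapproximability results for every bounded-degree CSP. In \emph{STOC}, 2011.

\end{thebibliography}
\end{document}
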